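# Sharp oracle inequalities and minimax rates for learning a diffusion matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the diffusion matrix of $dY=b(X)dt+\sigma(X)dw$ from observations at step $h$ up to time $T=nh$, where $X$ is a $d$-dimensional mixing covariate. We prove an oracle inequality for the estimator of Gloter and Yoshida that holds in every sampling regime. It contains their main theorem and removes its logarithmic factors. For $\beta$-Hölder matrices and $d\ge2$ it gives the exact minimax rate
$$n^{-2\beta/(2\beta+d)}+h^2+T^{-2\beta/d}.$$
For covariates with a heat kernel bound and $d\ge3$, the last term improves to $T^{-2\beta/(d-2)}$, which is again exact. For compositional classes and deep networks, we obtain exponents that do not depend on $d$.

## 1. Setting and previous results

### Model

Let $X$ and $Y$ be continuous adapted processes in $\mathbb R^d$ and $\mathbb R^m$ with
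$$dY_t=b(X_t)dt+\sigma(X_t)dw_t,\qquad dX_t=b^X_tdt+\sigma^X_tdw^X_t .$$
The Wiener processes may be correlated, and $X=Y$ is allowed. We observe $(X,Y)$ at $t_j=jh$, $0\le j\le n$, where $h\le1$ and $T=nh\ge1$. The target is $S^*=\sigma\sigma^\top$. Put
$$x_j=X_{t_{j-1}},\quad \Delta_jY=Y_{t_j}-Y_{t_{j-1}},\quad \mu_n=\frac1n\sum_{j=1}^n\delta_{x_j},\quad \|f\|_n^2=\int|f|^2d\mu_n .$$
Matrices carry the Frobenius inner product, $y^{\otimes2}=yy^\top$, and $|A|$ is the volume of a set $A$. The Hölder space $C^\beta$ uses derivatives up to order $\lceil\beta\rceil-1$.

Fix a compact set $K$, a bounded open set $O\supset K$, and a Borel weight $W:\mathbb R^d\to[0,1]$ vanishing off $K$. Let $\mathbb S$ be the set of Borel maps from $K$ to symmetric matrices with spectrum in $[1/L,L]$. We assume the following.

**(A1)** $S^*|_K\in\mathbb S$. On $O$, the function $S^*$ has continuous derivatives up to order two bounded by $L$, and $b$ is $L$-Lipschitz and bounded by $L$. For every finite $q$ and some $q_0>2$,
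$$\sup_t\big\|(|b^X_t|+|\sigma_t^X|)1_O(X_t)\big\|_q\le L_q,\qquad \max_j\|h^{-1/2}\Delta_jY\|_{q_0}\le L .$$

**(A2)** Each $X_t$ has a density on $O$ with values in $[1/L,L]$. The strong mixing coefficients of $X$ satisfy $\alpha(u)\le Le^{-u/L}$.

These follow from conditions [A1] and [A2] of [GY], after shrinking the neighbourhood used there. Some results also use the following condition.

**(J$_\kappa$)** For all cubes $Q\subset O$, $s\ge0$ and $u>0$,
$$P(X_s\in Q,\ X_{s+u}\in Q)\le L|Q|^2(1+u^{-d/\kappa}).$$

The usual bound $p_u(x,y)\le C(1+u^{-d/2})$ on the transition density of an elliptic diffusion gives (J$_2$).

Constants $c,C>0$ depend only on the fixed quantities in the assumptions. They never depend on $n$, $h$ or the class $\mathfrak F$ below.

### Estimator

For $S\in\mathbb S$ define
$$\Phi_n(S)=\frac1{2n}\sum_j W(x_j)\Big\{\langle S(x_j)^{-1},h^{-1}(\Delta_jY)^{\otimes2}\rangle+\log\det S(x_j)\Big\},$$
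$$U_n(S)=\int\frac W2\Big\{\langle S^{-1}-S^{*-1},S^*\rangle+\log\frac{\det S}{\det S^*}\Big\}d\mu_n,\qquad D_S=W^{1/2}(S-S^*).$$
Functions multiplied by a power of $W$ are extended by zero off $K$. Since $\lambda-1-\log\lambda\asymp(\lambda-1)^2$ on compact subsets of $(0,\infty)$, we have [GY, Appendix A]
$$c\|D_S\|_n^2\le U_n(S)\le C\|D_S\|_n^2. \tag{1}$$

Let $\mathfrak F,\mathbb B\subset\mathbb S$, with $S^*\in\mathbb B$. Suppose that $\mathfrak F$ is covered by $N\ge2$ balls of radius $\delta\ge0$ in the supremum norm on $\{W>0\}$, with centres $S_1,\dots,S_N\in\mathbb S$.

The estimator of [GY] first chooses $\hat S^0\in\mathfrak F$ and then $\hat S\in\mathbb B$. Its optimization errors are
$$\Delta=E\Big[\Phi_n(\hat S^0)-\inf_{\mathfrak F}\Phi_n\Big],\qquad \hat\Delta=E\Big[\|D_{\hat S}-D_{\hat S^0}\|_n^2-\inf_{S\in\mathbb B}\|D_S-D_{\hat S^0}\|_n^2\Big].$$
As in [GY], these objects are assumed measurable. Let $\bar\Phi_n,\bar U_n$ be computed from an independent copy of $(X,Y)$. The risks are
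$$\bar R=E[\bar\Phi_n(\hat S)-\bar\Phi_n(S^*)],\qquad \bar R^p=E\bar U_n(\hat S),\qquad \mathcal R=E\int|\hat S-S^*|^2W\,dx .$$
The smoothness hypothesis of [GY] implies, by their Lemma B.1:

**(B$_\beta$)** The set $\{D_S:S\in\mathbb B\}$ is bounded in $C^\beta(\mathbb R^d)$.

### Best previous results

Let $\gamma_n=n^{-1}\log n\log N$. The main theorem of Gloter and Yoshida [GY, Theorem 3.4] states that
$$\bar R\vee\bar R^p\le C\Big(\Delta+\hat\Delta+\inf_{\mathfrak F}EU_n+\gamma_n+\delta\log n+h^2\Big). \tag{2}$$
It requires four balance conditions, the main one being
$$T\gamma_n^{d/(2\beta)}(\log n)^{-3}\to\infty. \tag{3}$$
Without (3), their Proposition 3.6 adds the term $T^{-2\beta/d}(\log n)^{6\beta/d}\mathcal L_n$, where $\mathcal L_n\to\infty$. Their lower bound involves $n$ only. To my knowledge, these are the best results for this model.

For scalar diffusions, see [H, CGR]. For reflected multidimensional diffusions with scalar diffusivity, Hoffmann and Ray [HR] obtain the minimax squared rate $n^{-2\beta/(2\beta+d)}$. Their Theorem 1 requires $nh^2\to0$ and $T\gg n^{2d/(2\beta+d)}$.

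## 2. New results

Let $H(\epsilon)$ be one plus the logarithm of the least size of an $\epsilon$-net of $\mathbb B$ in the supremum norm. Put $\Lambda=\log(eT)$.

**Theorem 1.** Assume (A1) and (A2). For all $n$ and $h\le1$ with $T\ge1$,
$$\mathcal R+\bar R^p+|\bar R|\le C\Big(\Delta+\hat\Delta+\inf_{\mathfrak F}EU_n+\frac{\log N}{n}+\delta+h^2+\rho\Big),$$
where $\rho$ can be chosen in any of the following ways.

* **(a)** Under (B$_\beta$), take $\rho=T^{-2\beta/d}$. Here geometric mixing can be weakened to $\alpha(u)\le Lu^{-a}$ for some $a>\max(1,2\beta/d)$.
* **(b)** Under (B$_\beta$) and (J$_\kappa$) with $0<\kappa<d$, take $\rho=n^{-2\beta/d}+T^{-2\beta/(d-\kappa)}$.
* **(c)** With no smoothness assumption on $\mathbb B$, take $\rho=\int_0^1\epsilon\min\{1,H(\epsilon)\Lambda/T\}\,d\epsilon$.

Condition (3) implies $T^{-2\beta/d}=o(\gamma_n)$. So part (a) strengthens both (2) and Proposition 3.6 of [GY], for the same estimator. Parts (b) and (c) can improve the remainder by a power of $T$. If $d\le2$, then (J$_2$) implies (J$_\kappa$) for every $\kappa<d$, so the term in $T$ is smaller than any power of $1/T$.

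For the minimax results, let $K=[0,1]^d$ and $O=(-\frac12,\frac32)^d$, and let $W$ be bounded away from zero on $[\frac14,\frac34]^d$. The constants $L,L_q$ and the radius $R$ below are fixed and sufficiently large. Define
$$\mathfrak M(\mathbb B)=\inf_{\text{estimators}}\ \sup\ \mathcal R,$$
where the supremum is over all models satisfying (A1), (A2) and $S^*|_K\in\mathbb B$. Define $\mathfrak M_2(\mathbb B)$ by also imposing (J$_2$).

**Theorem 2.** Let $\beta\ge2$, $W^{1/2}\in C^\beta(\mathbb R^d)$ and $\mathbb B_\beta=\{S\in\mathbb S:\|S\|_{C^\beta(K)}\le R\}$. The following hold uniformly in $h\le1\le T$.

* **(a)** For $d\ge2$, $\ \mathfrak M(\mathbb B_\beta)\asymp n^{-2\beta/(2\beta+d)}+h^2+T^{-2\beta/d}$.
* **(b)** For $d\ge3$, $\ \mathfrak M_2(\mathbb B_\beta)\asymp n^{-2\beta/(2\beta+d)}+h^2+T^{-2\beta/(d-2)}$.
* **(c)** For $m=d\ge3$, the lower bound $cT^{-2\beta/(d-2)}$ in (b) already holds over stationary diffusions with $X=Y$, even under continuous observation.

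Thus the regression rate $n^{-2\beta/(2\beta+d)}$ is attainable exactly when
$$n^{d/(2\beta+d)}\lesssim T\lesssim n^{(\beta+d)/(2\beta+d)}.$$
Under (J$_2$), the left endpoint drops to $n^{(d-2)/(2\beta+d)}$. For example, take an elliptic covariate with $d=3$ and $\beta=2$. The true threshold is $T\asymp n^{1/7}$, whereas (3) asks for about $n^{3/7}$.

Next consider the compositional class $\mathcal G$ of [SH], with normalized intermediate ranges. It consists of the maps $g_\ell\circ\cdots\circ g_0$, where $d_0=d$, $g_i:[0,1]^{d_i}\to[0,1]^{d_{i+1}}$ for $i<\ell$, and $g_\ell$ is real valued. Each component of $g_i$ depends on at most $k_i\le d_i$ coordinates and has $C^{\beta_i}$ norm at most $R$, with $\beta_i\ge2$. Put
$$p=\max_i k_i/\beta_i,\qquad \phi_n=n^{-2/(2+p)},\qquad \mathbb B_{\mathcal G}=\{S\in\mathbb S:\text{ all entries lie in }\mathcal G\}.$$

**Theorem 3.**

* **(a)** We have $\mathfrak M(\mathbb B_{\mathcal G})\le C(\phi_n+h^2+\Lambda^2T^{-\min(1,2/p)})$. The two-step estimator with sparse ReLU networks and $\mathbb B=\mathbb B_{\mathcal G}$ satisfies this bound with $\phi_n$ replaced by $\phi_n\log^3(en)+\Delta+\hat\Delta$.
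* **(b)** If $p=k_i/\beta_i$ for some $i$ with $2\le k_i\le\min(d_0,\dots,d_i)$, then $\mathfrak M(\mathbb B_{\mathcal G})\ge c(\phi_n+h^2+T^{-2/p})$. In this case (a) is sharp up to logarithms when $p\ge2$.
* **(c)** For all $d\ge k\ge2$ and $\beta\ge2$, there is a class with all $k_i=k$ and $\beta_i=\beta$ for which $\mathfrak M(\mathbb B_{\mathcal G})\ge cT^{-1-4\beta/d}$. So the exponent $1$ in (a) cannot be increased uniformly in $d$.

The network theorem of [GY] requires (3) with $\beta=\min_i\beta_i$. For their networks of logarithmic depth, $\gamma_n\lesssim\phi_n$ up to logarithms. Since $T\le n$, condition (3) is then impossible when $d>(2+p)\beta$. In contrast, for $p\ge1$, Theorem 3 gives the rate $\phi_n$ up to logarithms in every dimension, throughout the range
$$n^{\max(2,p)/(2+p)}\le T\le n^{(1+p)/(2+p)}.$$
The restriction $p\ge1$ is needed. If $(1+p)(1+4\beta/d)<2$, parts (b) and (c) show that no sampling step achieves $\phi_n$ for the class in (c).

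The exact dependence on $T$ is not determined here in the low dimensions excluded from Theorem 2, or for compositional classes with $p<2$ and fixed $d$.

## 3. The empirical risk

This section uses only (A1). Write $E_{j-1}$ for conditional expectation at time $t_{j-1}$, and $1_j=1_K(x_j)$.

**Lemma 4.** There is a decomposition
$$1_j\big(h^{-1}(\Delta_jY)^{\otimes2}-S^*(x_j)\big)=\xi_j+\eta_j+\vartheta_j$$
in which $(\xi_j)$ are martingale differences and
$$E_{j-1}e^{c|\xi_j|}\le C,\qquad \|\eta_j\|_2\le Ch,\qquad E|\vartheta_j|\le Ch^2 .$$

*Proof.* Choose $r_0>0$ so that the closed $r_0$-neighbourhood of $K$ lies in $O$. If $x_j\in K$, let
$$\tau_j=t_j\wedge\inf\{t\ge t_{j-1}:|X_t-x_j|\ge r_0\}.$$
Otherwise let $\tau_j=t_{j-1}$. By the Burkholder–Davis–Gundy inequality,
$$\Big\|\sup_{t_{j-1}\le t\le\tau_j}|X_t-x_j|\Big\|_q\le C_q\sqrt h. \tag{4}$$
Hence the event $A_j=\{x_j\in K,\ \tau_j<t_j\}$ has probability at most $C_qh^{q/2}$, for every $q$.

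Write $Y_{\tau_j}-Y_{t_{j-1}}=B_j+M_j$ for the drift and martingale parts, and put $\zeta_j=h^{-1/2}(B_j+M_j)$. We have $|B_j|\le Lh$, and the quadratic variation of $M_j$ is at most $Ch$. The exponential martingale inequality gives $E_{j-1}e^{c|\zeta_j|^2}\le C$. Set
$$\xi_j=\zeta_j^{\otimes2}-E_{j-1}\zeta_j^{\otimes2},\quad \eta_j=E_{j-1}\zeta_j^{\otimes2}-1_jS^*(x_j),\quad \vartheta_j=1_jh^{-1}(\Delta_jY)^{\otimes2}-\zeta_j^{\otimes2}.$$
The claim on $\xi_j$ follows. The variable $\vartheta_j$ vanishes off $A_j$ and is bounded in $L^{q_0/2}$. Hölder's inequality, with $q$ large, gives $E|\vartheta_j|\le Ch^2$.

To bound $\eta_j$, expand $(B_j+M_j)^{\otimes2}$.

* The drift term satisfies $|B_j^{\otimes2}|\le Ch^2$.
* By (4), $\|B_j-h1_jb(x_j)\|_4\le Ch^{3/2}$. Also $\|M_j\|_4\le C\sqrt h$ and $E_{j-1}M_j=0$. So $\|E_{j-1}[B_jM_j^\top]\|_2\le Ch^2$.
* By the Itô isometry, $E_{j-1}M_j^{\otimes2}$ differs from $1_jE_{j-1}\int_{t_{j-1}}^{t_j}S^*(X_{t\wedge\tau_j})dt$ by at most $ChE_{j-1}1_{A_j}$, which is $O(h^2)$ in $L^2$. Itô's formula and (A1) give $\|1_jE_{j-1}[S^*(X_{t\wedge\tau_j})-S^*(x_j)]\|_2\le Ch$.

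Adding these bounds and dividing by $h$ gives $\|\eta_j\|_2\le Ch$. ∎

**Proposition 5.** For every deterministic $S\in\mathbb S$,
$$|E[\Phi_n(S)-\Phi_n(S^*)]|\le C(EU_n(S)+h^2). \tag{5}$$
Moreover,
$$E\|D_{\hat S}\|_n^2\le C\Big(\Delta+\hat\Delta+\inf_{\mathfrak F}EU_n+\frac{\log N}n+\delta+h^2\Big). \tag{6}$$

*Proof.* Let $G_S=\frac12W(S^{-1}-S^{*-1})$, so that $|G_S|\le C|D_S|\le C$. Put $\Xi(S)=n^{-1}\sum_j\langle G_S(x_j),\xi_j\rangle$. By Lemma 4,
$$\Phi_n(S)-\Phi_n(S^*)=U_n(S)+\Xi(S)+\frac1n\sum_j\langle G_S(x_j),\eta_j+\vartheta_j\rangle. \tag{7}$$
Even for random $S$, Cauchy–Schwarz bounds the expected absolute value of the last term by $Ch(E\|D_S\|_n^2)^{1/2}+Ch^2$. For deterministic $S$ we have $E\Xi(S)=0$, so (1) gives (5).

For (6) we use a quadratic offset, as in [LRS]. By Lemma 4 and Taylor expansion, $E_{j-1}e^{\langle g,\xi_j\rangle}\le e^{C|g|^2}$ whenever $g$ is known at time $t_{j-1}$ and $|g|$ is at most a small constant. Fix $\theta\in(0,1)$. For sufficiently small $\lambda=\lambda(\theta)>0$, successive conditioning gives
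$$E\exp\big\{\lambda n(-\Xi(S_k)-\theta\|D_{S_k}\|_n^2)\big\}\le1\qquad(k\le N).$$
Summing over $k$ and applying Jensen's inequality,
$$E\max_k\big(-\Xi(S_k)-\theta\|D_{S_k}\|_n^2\big)\le\frac{\log N}{\lambda n}.$$
Replacing $\hat S^0$ by a nearest centre changes $\Xi$ by at most $C\delta n^{-1}\sum_j|\xi_j|$, and changes $\|D\|_n^2$ by at most $C\delta$. With $y=E\|D_{\hat S^0}\|_n^2$, we obtain
$$-E\Xi(\hat S^0)\le\theta y+\frac{\log N}{\lambda n}+C\delta .$$
Now (1), (5), (7) and the definition of $\Delta$ give
$$cy\le\Delta+C\inf_{\mathfrak F}EU_n+\theta y+\frac{\log N}{\lambda n}+C(\delta+h\sqrt y+h^2).$$
Choose $\theta$ small and absorb $\theta y$ and $Ch\sqrt y$. This bounds $y$ by the right side of (6).

Finally, $S^*\in\mathbb B$ implies $E\|D_{\hat S}-D_{\hat S^0}\|_n^2\le y+\hat\Delta$. Hence $E\|D_{\hat S}\|_n^2\le4y+2\hat\Delta$. ∎

## 4. Comparing empirical and integrated risks

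**Proposition 6.** In each case of Theorem 1, there is a random variable $\Gamma\ge0$ with $E\Gamma\le C\rho$ such that
$$\int|D_S|^2dx\le C\|D_S\|_n^2+\Gamma\qquad\text{for all }S\in\mathbb B .$$

**Proof of Theorem 1, given Proposition 6.** Proposition 6 and (6) bound $\mathcal R$. By (1) and the upper bound on the densities, $\bar R^p\le C\mathcal R$. Applying (5) to the independent copy, conditionally on $\hat S$, gives $|\bar R|\le C(\bar R^p+h^2)$. ∎

We use two standard facts to prove Proposition 6. First, two variables bounded by $1$ that depend on $X$ before time $s$ and after time $s+u$, respectively, have covariance at most $4\alpha(u)$ in absolute value. In particular, if $|g|\le1_A$ with $A\subset O$, then
$$|\operatorname{Cov}(g(X_s),g(X_{s+u}))|\le\min\{L|A|,4\alpha(u)\}. \tag{8}$$
Second, if these covariances are bounded by a nonincreasing function $\gamma(u)$, then for a block $B$ of $l$ consecutive indices,
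$$\operatorname{Var}\Big(\frac1l\sum_{j\in B}g(x_j)\Big)\le\frac{\gamma(0)}l+\frac2{lh}\int_0^\infty\gamma(u)du. \tag{9}$$

### 4.1 Smooth classes

We bound the total volume of poorly sampled cubes at each scale. For independent noiseless samples, the principle that average gaps, rather than the largest gap, govern recovery appears in [KS, KNS].

Choose $k_0\ge0$ so that all half-open dyadic cubes of side $2^{-k_0}$ meeting $K$ lie in $O$. Call these cubes *roots*. Given $c_0>0$, call a dyadic subcube $Q$ of a root *light* if $\mu_n(Q)<c_0|Q|$. Let $V_k$ be the total volume of the light cubes of side $2^{-k}$.

**Lemma 7.** For every $f\in C^\beta(\mathbb R^d)$ vanishing off $K$,
$$\int f^2dx\le \frac C{c_0}\|f\|_n^2+C\|f\|_{C^\beta}^2\sum_{k\ge k_0}2^{-2\beta k}V_k .$$

*Proof.* Normalize $\|f\|_{C^\beta}=1$. On a cube $Q$ of side $r$, a Taylor polynomial $P$ of degree at most $\lceil\beta\rceil-1$ satisfies $|f-P|\le Cr^\beta$. Equivalence of norms on polynomials gives $\sup_Q|\nabla P|\le Cr^{-1}\sup_Q|P|$.

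So there is an integer $s=s(d,\beta)\ge1$ such that $|P|\ge\frac12\sup_Q|P|$ on some dyadic subcube $Q'$ of side $2^{-s}r$. It follows that $\sup_Q|f|\le2\inf_{Q'}|f|+Cr^\beta$.

Call $Q$ *good* if none of its dyadic subcubes of side $2^{-s}r$ is light. For a good cube, $\mu_n(Q')\ge c_02^{-sd}|Q|$, and therefore
$$\int_Qf^2dx\le \frac C{c_0}\int_Qf^2d\mu_n+C|Q|r^{2\beta}. \tag{10}$$

The roots that are not good have total volume at most $2^{sd}V_{k_0+s}$. On them use $|f|\le1$.

Starting from each good root, repeatedly split a cube into its children whenever all of them are good. This terminates, because $\mu_n$ has finite support and so all sufficiently small cubes have an empty subcube. The terminal cubes are good and partition the good roots. Each contains a light cube $s+1$ generations below it. Hence the terminal cubes of side $2^{-k}$ have total volume at most $2^{(s+1)d}V_{k+s+1}$. Summing (10) proves the lemma. ∎

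**Lemma 8.** Assume the density bounds in (A2), and $\alpha(u)\le Cu^{-a}$ with $a>1$. There is $c_0>0$ such that, with $r=2^{-k}$,
$$EV_k\le C(Tr^d)^{-a}.$$
Under (A2) and (J$_\kappa$) with $0<\kappa<d$, we also have
$$EV_k\le C(nr^d)^{-a}+C(Tr^{d-\kappa})^{-a}.$$

*Proof.* Fix an integer $J>a$ and put $c_0=1/(8JL)$. Since $V_k\le|O|$, we may assume $T\ge4J$.

Choose $J$ blocks of $l=\lfloor n/(2J)\rfloor\ge n/(4J)$ consecutive indices, separated by gaps of $l$ indices. Let $\nu_i$ be the empirical probability measure of block $i$, and put
$$z_i(Q)=\operatorname{Var}(\nu_i(Q))/|Q|^2 .$$
If $Q$ is light, then $\nu_i(Q)<|Q|/(2L)$ for every $i$, whereas $E\nu_i(Q)\ge|Q|/L$. Apply Chebyshev's inequality in each block and mixing between blocks:
$$P(Q\text{ light})\le\prod_{i=1}^J\min\{1,4L^2z_i(Q)\}+J\alpha(lh)\le C\sum_{i=1}^J\min\{1,z_i(Q)\}^J+CT^{-a}. \tag{11}$$

We show that few cubes have a large $z_i(Q)$, using random signs as in Rio's bounds on integrated variances [R, Chapter 1]. Fix $i$ and $y>0$. Let $\mathcal A$ be the family of cubes of side $r$ with $z_i(Q)>y$, and let $v=v(y)$ be its total volume. Put $g=\sum_{Q\in\mathcal A}\varepsilon_Q1_Q$, with independent symmetric signs $\varepsilon_Q$. Apply (8) and (9) for fixed signs, and then average over the signs:
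$$yr^dv\le\sum_{Q\in\mathcal A}\operatorname{Var}\nu_i(Q)=E_\varepsilon\operatorname{Var}\Big(\int g\,d\nu_i\Big)\le\frac CT\Big(v+\int_0^\infty\min\{v,u^{-a}\}du\Big)\le\frac{Cv^{1-1/a}}T .$$
Thus $v(y)\le C(yTr^d)^{-a}$. Since $J>a$,
$$\sum_Q|Q|\min\{1,z_i(Q)\}^J=\int_0^1Jy^{J-1}v(y)dy\le C(Tr^d)^{-a}.$$
Together with (11) and $r\le1$, this proves the first bound.

Under (A2) and (J$_\kappa$), we can apply (9) to $g=1_Q$ with
$$\gamma(u)=C\min\{r^d,\ r^{2d}(1+u^{-d/\kappa}),\ e^{-u/L}\}.$$
Splitting the integral at $r^\kappa$ and $1$, and using $\kappa<d$, gives
$$\int_0^\infty\gamma\le Cr^{d+\kappa}+Cr^{2d}\log(e/r)\le Cr^{d+\kappa}.$$
So $z_i(Q)\le C(nr^d)^{-1}+C(Tr^{d-\kappa})^{-1}$. Insert this in (11) and use $\min\{1,z\}^J\le z^a$. ∎

**Proof of Proposition 6, cases (a) and (b).** Apply Lemma 7 to the entries of $D_S$, and take $\Gamma=C\sum_k2^{-2\beta k}V_k$. If $ad'>2\beta$ and $y\ge1$, then
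$$\sum_{k\ge0}2^{-2\beta k}\min\{1,(y2^{-kd'})^{-a}\}\le Cy^{-2\beta/d'}.$$
Combine this with Lemma 8 and $V_k\le|O|$. Under geometric mixing, $a$ may be taken as large as needed. ∎

### 4.2 Classes of bounded entropy

The next proof is a one-sided version of the Cantor-type blocking in [MPR].

**Lemma 9.** Under (A2), there is $c_1>0$ such that for every Borel set $A\subset O$,
$$P(\mu_n(A)<c_1|A|)\le2\exp(-c|A|T/\Lambda).$$

*Proof.* Put $v=|A|$. For small $c$, the claim is trivial when $v<1/T$. So assume $v\ge1/T$. Then the right side of (8) has integral at most $Cv\Lambda$ over $u\ge0$.

For a block $B$ of $l$ consecutive indices, let $N_B=\sum_{j\in B}1_A(x_j)$. By (9) and Chebyshev's inequality,
$$P\big(N_B<lv/(2L)\big)\le C\Lambda/(lhv).$$
Choose $C_1$ so that this is at most $1/(4e)$ at $l_0=\lceil C_1\Lambda/(hv)\rceil$. Put $\lambda=6L/(l_0v)$, and let $\Psi(l)$ be the supremum of $Ee^{-\lambda N_B}$ over blocks of length $l$. Then $\Psi$ is nonincreasing, and
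$$\Psi(l_0)\le\frac1{4e}+e^{-3}\le\frac1{2e}.$$

Discarding the $g$ middle terms of a block gives
$$\Psi(2l+g)\le\Psi(l)^2+4\alpha(gh).$$
Choose integers $g_k\le C2^k/h$ with $4\alpha(g_kh)\le\frac14e^{-2^{k+1}}$, and put $l_{k+1}=2l_k+g_k$. By induction,
$$\Psi(l_k)\le\tfrac12e^{-2^k},\qquad l_k\le2^k(l_0+Ck/h).$$
If $2^k\le T$, then $k\le2\Lambda$. Since $v\le|O|$, this gives $l_k\le C_22^k\Lambda/(hv)$, for a constant $C_2\ge|O|$.

Let $z=Tv/(C_2\Lambda)\le T$. If $z<1$, the claim is trivial. Otherwise choose $k$ with $z/2<2^k\le z$. Then $l_k\le n$, so $\Psi(n)\le e^{-z/2}$. Also $\lambda nv\le(6LC_2/C_1)z$. For small $c_1$, Markov's inequality gives
$$P(\mu_n(A)<c_1v)\le e^{c_1\lambda nv}\Psi(n)\le e^{-z/4}.\qquad∎$$

**Proof of Proposition 6, case (c).** We apply Lemma 9 to level sets, in the spirit of the small-ball method [M]. Each level uses a net of matching precision.

Fix a constant $B\ge1$ bounding all $|D_S|$, and let $t$ range over $\{B2^{-k}:k\ge1\}$. The functions $f=|D_S|$, $S\in\mathbb B$, have a $t/4$-net of size at most $e^{H(t/4)}$. For $g$ in this net, put $A_g=\{g>3t/4\}\subset K$. If $\|f-g\|_\infty\le t/4$, then
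$$\{f>t\}\subset A_g\subset\{f>t/2\}.$$
Let $\Gamma_t=\max_g|A_g|1\{\mu_n(A_g)<c_1|A_g|\}$. If there is no finite net, put $\Gamma_t=|K|$. For every $f$,
$$|\{f>t\}|\le c_1^{-1}\mu_n(f>t/2)+\Gamma_t. \tag{12}$$
By Lemma 9, $P(\Gamma_t>y)\le2\exp(H(t/4)-cyT/\Lambda)$. Since also $\Gamma_t\le|K|$,
$$E\Gamma_t\le C\min\{1,H(t/4)\Lambda/T\}.$$

Pointwise, $f^2\le4\sum_tt^21\{f>t\}$ and $\sum_tt^21\{f>t/2\}\le\frac{16}3f^2$. Multiplying (12) by $4t^2$ and summing gives the required inequality with $\Gamma=4\sum_tt^2\Gamma_t$. As $H$ is nonincreasing, comparison of the sum with an integral gives $E\Gamma\le C\rho$. ∎

## 5. Upper bounds in Theorems 2 and 3

A $C^\beta$ ball on $[0,1]^k$ has supremum-norm entropy at most $C\epsilon^{-k/\beta}$ for $\epsilon\le1$ [KT]. So $H(\epsilon)\le C\epsilon^{-p}$ for $\mathbb B_\beta$, with $p=d/\beta$.

The same bound holds for $\mathbb B_{\mathcal G}$, with $p=\max_ik_i/\beta_i$. Indeed, there are finitely many choices of active coordinates, and each component can be covered separately. The layers are uniformly Lipschitz, so composition enlarges the errors by a bounded factor.

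In both cases let $\mathfrak F\subset\mathbb B$ be a minimal $\epsilon$-net, with $\epsilon=n^{-1/(2+p)}$. Minimize $\Phi_n$ over it and take $\hat S=\hat S^0$. Then $\Delta=\hat\Delta=\delta=0$, and
$$\inf_{\mathfrak F}EU_n+n^{-1}\log N\le Cn^{-2/(2+p)}.$$
Theorem 1(a) and (b) now give the upper bounds in Theorem 2.

For Theorem 3, put $\tau=\Lambda/T\le1$. The integral in Theorem 1(c) is $O(\tau^{2/p})$ if $p>2$, is $O(\tau\log(e/\tau))$ if $p=2$, and is $O(\tau)$ if $p<2$. This proves the first claim of Theorem 3(a).

For networks we use the following result [SH, proof of Theorem 1 and Lemma 5]. There is a class of ReLU networks, of depth $O(\log en)$ and with $O(n\phi_n\log en)$ nonzero parameters bounded by one, such that:

* every $g\in\mathcal G$ is within $C\phi_n^{1/2}$ of the class in the supremum norm;
* the entropy of the class at radius $1/n$ is at most $Cn\phi_n\log^3(en)$.

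Use one such network for each matrix entry. Project the output onto the convex set of symmetric matrices with spectrum in $[1/L,L]$. The projection is 1-Lipschitz and fixes $S^*(x)$, so the resulting class $\mathfrak F\subset\mathbb S$ has both properties, up to constants. Theorem 1(c) completes the proof. ∎

## 6. Lower bounds

The models below may depend on $(n,h)$, but they satisfy (A1) and (A2) with fixed constants. Coordinates are written $x^{(i)}$. It suffices to prove each term of a lower bound separately.

### 6.1 Common construction

Let $1\le k\le d$, and let $1/r\ge8$ be an integer. Let $\mathcal V$ be the set of $v\in\mathbb Z^k$ with $rv+[-r/4,r/4]^k\subset[\frac14,\frac34]^k$. Then $\#\mathcal V\asymp r^{-k}$. Define the *holes*
$$Q_v=(rv+[-r/4,r/4]^k)\times\mathbb R^{d-k}.$$
Fix a nonzero smooth function $\psi$ with values in $[0,1]$ and support in $(-\frac14,\frac14)^k$. For $\omega\in\{0,1\}^{\mathcal V}$, put
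$$s_\omega(x)=1+r^\beta\sum_v\omega_v\,\psi\big((x^{(1)},\dots,x^{(k)})/r-v\big),\qquad S_\omega=s_\omega I_m .$$
These functions are uniformly bounded in $C^\beta$, and $1\le s_\omega\le2$. Each bump has weighted squared norm at least $cr^{2\beta+k}$. Assouad's lemma [Ts, Theorem 2.12] gives:

> **(★)** If the laws of the data are within $1/2$ in total variation whenever $\omega,\omega'$ differ in one coordinate, then the minimax risk is at least $cr^{2\beta}$.

Let $\mathbb T=\mathbb R/12\mathbb Z$. Fix a smooth map $\chi:\mathbb T\to[-3,3]$ with $\chi(z)=z$ on $[-2,2]$, $\chi(z)=6-z$ on $[4,8]$, and $|\chi|\ge2$ elsewhere. Apply it coordinatewise. If $Z_t$ is uniform on $\mathbb T^d$, then $X_t=\chi(Z_t)$ has constant density $6^{-d}$ on $(-2,2)^d$.

Except in §6.5, we take $Y_t=\int_0^tS^*(X_u)^{1/2}dw_u$, with $w$ independent of $X$. If $\omega,\omega'$ differ only at $v$, using the same $(X,w)$ in both models shows that
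$$\mathrm{TV}(P_\omega,P_{\omega'})\le P(X\text{ visits }Q_v\text{ by time }T). \tag{13}$$

### 6.2 Brownian covariates: Theorem 2(b)

Let $Z$ be stationary Brownian motion on $\mathbb T^d$, and let $X=\chi(Z)$. The process $X$ has bounded Itô coefficients and mixes geometrically. The heat kernel of the torus is at most $C(1+u^{-d/2})$, so (J$_2$) holds.

**The term in $n$.** Given $X$, the increments of $Y$ are independent centred Gaussian vectors, with covariances $I_m\int_{t_{j-1}}^{t_j}s_\omega(X_t)dt$. For neighbouring $\omega,\omega'$, Jensen's inequality gives
$$\mathrm{KL}(P_\omega,P_{\omega'})\le C\sum_jE\Big(\frac1h\int_{t_{j-1}}^{t_j}(s_\omega-s_{\omega'})(X_t)dt\Big)^2\le Cnr^{2\beta+k}.$$
Take $r\asymp n^{-1/(2\beta+k)}$ with a small constant. Pinsker's inequality and (★) give the lower bound $cn^{-2\beta/(2\beta+k)}$. For Theorem 2, use $k=d$.

**The term in $h$.** Put $X'_t=X_t+\frac h2\sin^2(\pi t/h)e_1$. The added drift is bounded, and the shift is deterministic and at most $1/2$. So $X'$ satisfies the same assumptions as $X$, including (J$_2$). On $[-4,4]^d$, let
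$$S(x)=(5+x^{(1)})I_m,\qquad S'(x)=(5+x^{(1)}-h/4)I_m .$$
Then
$$X'_{t_j}=X_{t_j},\qquad \int_{t_{j-1}}^{t_j}S'(X'_t)dt=\int_{t_{j-1}}^{t_j}S(X_t)dt .$$
The models $(X,S)$ and $(X',S')$ therefore give the same law to the data. Since $\int|S-S'|^2W\ge ch^2$, the minimax risk is at least $ch^2$.

**The term in $T$.** Let $k=d\ge3$. We use the classical capacity bound for hitting small sets; see [Gu] for another statistical use of it.

The coefficients of $X$ are bounded. So after first hitting $Q_v$, the process stays within distance $r$ of $Q_v$ for time $cr^2$, with conditional probability at least $1/2$. The expected time spent in that neighbourhood during $[0,T+1]$ is at most $CTr^d$. Hence
$$P(X\text{ visits }Q_v\text{ by time }T)\le CTr^{d-2}. \tag{14}$$
Take $r\asymp T^{-1/(d-2)}$ with a small constant. Then (13) and (★) give $cT^{-2\beta/(d-2)}$. ∎

### 6.3 A covariate that travels between the holes: Theorem 2(a)

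The terms in $n$ and $h$ were obtained above. For the term in $T$, we construct a covariate with bounded speed, uniform marginals and fast mixing that enters only boundedly many holes per unit time.

Let $2\le k\le d$ and
$$G=\{z\in\mathbb T:\operatorname{dist}(z,r\mathbb Z)>r/4\}.$$
This set fills half of each period of length $r$. Since $6\in r\mathbb Z$, a point of $\chi^{-1}(Q_v)$ has neither of its first two coordinates in $G$.

Start $Z$ from the uniform law on $\mathbb T^d$. For each interval $[i,i+1]$, independently draw $A_i$ uniform on $[0,1]^d$ and $B_i$ uniform on $[0,12]^d$. Perform the following moves in order, each at constant velocity for time $1/3$.

1. Translate by $rA_i$.
2. If $Z^{(2)}\in G$, translate by $B_i^{(1)}e_1$. Otherwise stay still.
3. If $Z^{(1)}\in G$, translate by $(0,B_i^{(2)},\dots,B_i^{(d)})$. Otherwise stay still.

Then $X=\chi(Z)$ has bounded drift and $\sigma^X=0$.

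*Marginals.* Given $A_i$ and $B_i$, every partial move is a translation or a shear, and so preserves Haar measure. Thus $Z_t$ is uniform for every $t$.

*Mixing.* From any starting point, move 1 puts $Z^{(2)}$ in $G$ with probability $1/2$. On that event, move 2 makes $Z^{(1)}$ uniform. It lies in $G$ with probability $1/2$, and then move 3 makes the other coordinates independent and uniform. Hence
$$P(Z_{i+1}\in\cdot\mid Z_i=z)\ge\tfrac14\,\mathrm{Unif}(G\times\mathbb T^{d-1})\qquad\text{for every }z.$$
Doeblin's bound and the Markov property at integer times give $\alpha(u)\le(3/4)^{u-2}$, uniformly in $r$.

*Visits.* A point that moves during move 2 or 3 has one of its first two coordinates frozen in $G$. It is therefore outside $\chi^{-1}(Q_v)$ throughout that move. So a visit during $[i,i+1]$ implies a visit during move 1. This requires $Z_i$ to be within supremum distance $r$ of $\chi^{-1}(Q_v)$, an event of probability at most $Cr^k$. Consequently,
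$$P(X\text{ visits }Q_v\text{ by time }T)\le CTr^k. \tag{15}$$

Take $r\asymp T^{-1/k}$ with a small constant. Then (13) and (★) give $cT^{-2\beta/k}$. The case $k=d$ proves Theorem 2(a). ∎

### 6.4 Compositional classes: Theorem 3(b) and (c)

For (b), take $k=k_i$ and $\beta=\beta_i$. Let the layers before layer $i$ pass on the first $k$ coordinates. Let layer $i$ compute $s_\omega-1$. The later layers pass on this value, and the last layer adds $1$. Thus $S_\omega\in\mathbb B_{\mathcal G}$. The two affine matrices of §6.2 belong to the class in the same way. Sections 6.2 and 6.3 now give the three terms.

For (c), take $\ell=d$ and all $d_i=d$. Use the covariate of §6.3, with holes defined by all $d$ coordinates. Let $z$ be the centre of one hole. Let $\psi_0$ be smooth, with values in $[0,1]$, $\psi_0(0)=1$, and support in $(-\frac1{16d},\frac1{16d})$. Put
$$s(x)=1+r^{2\beta}\psi_0\Big(\frac{|x-z|^2}{dr^2}\Big).$$
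This function lies in $\mathcal G$:

* Layer $0$ computes the squares $(x^{(i)}-z^{(i)})^2$.
* For $1\le i<d$, layer $i$ replaces $y^{(1)}$ by $(iy^{(1)}+y^{(i+1)})/(i+1)$ and keeps the other coordinates.
* The last layer is $1+r^{2\beta}\psi_0(y^{(1)}/r^2)$, whose $C^\beta$ norm is bounded uniformly in $r$.

The matrices $I_m$ and $sI_m$ differ only in one hole, and their weighted squared distance is at least $cr^{4\beta+d}$. By (15), their laws are within $1/2$ in total variation for $r\asymp T^{-1/d}$ with a small constant. The two-point bound gives $cT^{-1-4\beta/d}$. ∎

### 6.5 Diffusions with $X=Y$: Theorem 2(c)

Take $k=d$, and let $X=Y$ be the stationary solution of
$$dX_t=-s_\omega(X_t)X_t\,dt+\sqrt{s_\omega(X_t)}\,dw_t .$$
Its coefficients are uniformly Lipschitz. It is reversible with respect to $\pi_\omega(dx)\propto e^{-|x|^2}s_\omega(x)^{-1}dx$, with Dirichlet form $\frac12\int s_\omega|\nabla g|^2d\pi_\omega$. Since $1\le s_\omega\le2$, the Gaussian Poincaré inequality gives a uniform spectral gap. So (A1) and (A2) hold uniformly.

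To check (J$_2$), let $P_t$ be the semigroup. Near $O$, the function $P_tg$ solves a uniformly parabolic equation in divergence form with bounded first-order coefficients. For such solutions, the supremum on a parabolic cylinder of radius at most one is bounded by a constant times the root mean square on the doubled cylinder [AS]. Using a radius comparable to $1\wedge\sqrt t$ and the $L^2$ contraction property, we get
$$\sup_O|P_tg|\le C(1+t^{-d/4})\|g\|_{L^2(\pi_\omega)}.$$
By reversibility and duality,
$$P(X_0\in Q,X_u\in Q)=\|P_{u/2}1_Q\|^2_{L^2(\pi_\omega)}\le C|Q|^2(1+u^{-d/2}).$$

Suppose that $\omega,\omega'$ differ only at $v$. Then $\mathrm{TV}(\pi_\omega,\pi_{\omega'})\le Cr^d$. Couple the initial values maximally and use the same Wiener process. When the initial values agree, pathwise uniqueness shows that the solutions agree until they hit $Q_v$.

The proof of (14) uses only local bounds on the coefficients and the density, so it applies here. The laws of the whole paths on $[0,T]$ are therefore within $CTr^{d-2}$ in total variation. Apply (★) with $r\asymp T^{-1/(d-2)}$ and a small constant. ∎

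## References

* [AS] D. G. Aronson, J. Serrin. Local behavior of solutions of quasilinear parabolic equations. *Arch. Rational Mech. Anal.* 25 (1967).
* [CGR] F. Comte, V. Genon-Catalot, Y. Rozenholc. Penalized nonparametric mean square estimation of the coefficients of diffusion processes. *Bernoulli* 13 (2007).
* [GY] A. Gloter, N. Yoshida. Risk comparison theorems and application to deep learning of diffusion coefficients. arXiv:2609.13898.
* [Gu] T. Guillaume. Spectral-capacitary bounds for homological recovery from reflected Brownian trajectories. arXiv:2606.23025.
* [H] M. Hoffmann. Adaptive estimation in diffusion processes. *Stochastic Process. Appl.* 79 (1999).
* [HR] M. Hoffmann, K. Ray. Nonparametric Bayesian estimation in a multidimensional diffusion model with high frequency data. arXiv:2211.12267.
* [KT] A. N. Kolmogorov, V. M. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14 (1959).
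* [KNS] D. Krieg, E. Novak, M. Sonnleitner. Recovery of Sobolev functions restricted to iid sampling. arXiv:2108.02055.
* [KS] D. Krieg, M. Sonnleitner. Random points are optimal for the approximation of Sobolev functions. *IMA J. Numer. Anal.* 44 (2024).
* [LRS] T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT* (2015).
* [M] S. Mendelson. Learning without concentration. *J. ACM* 62 (2015).
* [MPR] F. Merlevède, M. Peligrad, E. Rio. Bernstein inequality and moderate deviations under strong mixing conditions. *High Dimensional Probability V* (2009).
* [R] E. Rio. *Asymptotic Theory of Weakly Dependent Random Processes.* Springer, 2017.
* [SH] J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48 (2020).
* [Ts] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
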